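# A short proof that semipermeable barriers can be recovered from reflected Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Werde and Sanders proved that the semipermeable barriers of a planar reflected Brownian motion can be recovered from fixed-frequency samples at rate $(\ln T/T)^{2/3}$. We give a short, elementary proof of their theorem, with explicit constants and an arbitrary initial distribution. The estimator is not iterative: it counts, in thin rectangles, the steps that advance in a given direction. An appendix, not needed for the main theorem, reproves their two high-frequency theorems.

## 1. Setting and result

### The model

We use the model of [1], a planar version of Lejay's snapping out Brownian motion [2].

Let $B_0,\dots,B_m$ be disjoint smooth simple closed curves in the plane, with union $B$. Let $D$ be the closed region bounded by $B_0$, and assume $B\subset D$. *Side $+1$* of $B_i$ is the closure of the bounded component of $\mathbb R^2\setminus B_i$. *Side $-1$* is the closure of the unbounded component. Let $n$ be the unit normal pointing into side $+1$.

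Let $W$ be a planar Brownian motion and put $\sigma_0\equiv1$. For $i\ge1$, let $\sigma_i$ be a Markov chain on $\{\pm1\}$ with jump rates $\lambda_i^\pm>0$. Given the initial condition, these processes are independent. The continuous $D$-valued process $X$ solves
$$dX_s=dW_s+\sum_{i=0}^m\sigma_i(L^i_s)\,n(X_s)\,dL^i_s .$$
Each $L^i$ is continuous and nondecreasing, starts at $0$, and grows only when $X_s\in B_i$. At all times, $X_s$ lies on side $\sigma_i(L^i_s)$ of $B_i$.

Thus $X$ is a concatenation of ordinary reflected Brownian motions, which changes side after exponential amounts of local time. Its *state* is $(X_s,(\sigma_i(L^i_s))_i)$. Off $B$, the position determines the state.

From [1] we take only that the model is well defined: the process exists, its state is a time-homogeneous strong Markov process, and $X$ has a stationary law $\pi$. Reflected Brownian motion spends zero time on the boundary, so $\pi(B)=0$.

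The parameters are those of [1]:

- $\kappa$ is the largest unsigned curvature of the curves.
- $\lambda_{\max}$ is the largest rate $\lambda_i^\pm$, or $0$ if $m=0$.
- $\rho$ is the supremum of those $r$ for which every open disc of radius at most $r$, centred in $D$, meets $B$ in a connected set.
- $\pi_{\min}$ is the infimum of $\pi(E)/\operatorname{Area}(E)$ over sets $E\subset D$ of positive area.
- $t_{\rm mix}$ is the infimum of those $s$ such that, for all initial states $z$ and measurable $E\subset D$,
$$|\mathbb P_z(X_s\in E)-\pi(E)|\le\tfrac14. \tag{1}$$

Put $R=\min\{1/\kappa,\,1/\lambda_{\max},\,\rho\}$, and write $d_H$ for Hausdorff distance.

**Theorem 1.** *Let $\eta\in(0,1)$, $0<t\le10^{-10}R^2$ and $0<\varepsilon\le\kappa t$. Suppose that*
$$T\ \ge\ 10^6\,\frac{t_{\rm mix}}{\pi_{\min}}\sqrt{\frac{\kappa}{\varepsilon^3}}\,\ln\Bigl(\frac{\operatorname{Area}(D)}{\eta}\sqrt{\frac{\kappa}{\varepsilon^3}}\Bigr).$$
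*Let $\hat B$ be the set computed in Section 2 from $(X_{jt})_{0\le j\le\lfloor T/t\rfloor}$. Then, for every initial distribution, with probability at least $1-\eta$,*
$$B\subset\hat B\qquad\text{and}\qquad d_H(\hat B,B)\le\varepsilon .$$

### Previous work

Theorem 1 contains the main theorem of Van Werde and Sanders [1, Theorem 2.3]. That theorem gives the same Hausdorff bound, with unspecified absolute constants and with $X_0\sim\pi$. Both estimators use the tuning parameters $t,\varepsilon,\kappa$.

Earlier, Cholaquidis, Fraiman, Lugosi and Pateiro-López [3] estimated a reflecting domain without inner barriers. The exponent $2/3$ is minimax for boundary estimation from independent samples [4]. Later work bounds $t_{\rm mix}$ and $\pi_{\min}$ [5], and recovers the homology of a domain from a reflected path [6].

The only previous proof of the theorem that I know is the one in [1, Sections 3.2 and 4, Appendices B–G]. It has more than twenty intermediate results and four stages:

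1. Couple $X$ with a motion reflected on a line.
2. Prove that the transition kernel is continuous in a truncated Wasserstein distance on each side of a barrier, and discontinuous across it.
3. Estimate the kernel in that distance, using binning and Paulin's Bernstein inequality for Markov chains [7].
4. Build a pilot estimator, and refine it repeatedly with a second algorithm.

### What is new

The contribution is the estimator and its proof. Three observations replace those stages.

- **No two kernels need to be compared.** On a small set that avoids $B$, reflection pushes in essentially one direction. It cannot obstruct both of two opposite directions. A barrier does obstruct both, one from each side.
- **No pilot estimate is needed.** A thin rectangle can meet $B$ while its centre is far from $B$. But if $B$ meets its neighbours at both ends, the curvature bound forces $B$ to run along it. So all orientations can be tested at once.
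- **Mixing is needed only to produce visits.** A first-moment argument does this. The outcomes of the visits are then controlled by the Azuma–Hoeffding inequality.

Several ideas are borrowed. Rectangles of size $\varepsilon\times\sqrt{\varepsilon/\kappa}$ appear in [1, Algorithm 2]. Counting transitions along successive visits appears in the high-frequency analysis of [1, Section 5], at resolution no finer than $\sqrt t$. Lemmas 1 and 2 are streamlined forms of estimates in [1, Section 3.2]. Lemma 4 is a standard type of comparison between hitting and mixing times; compare [8]. All of these are proved below.

We use the Azuma–Hoeffding inequality [9] in the following form. Let $\xi_1,\xi_2,\dots$ be adapted indicators whose conditional means, given the past, are at least $q$. Then, for $d>0$,
$$\mathbb P\bigl(\xi_1+\dots+\xi_k\le(q-d)k\bigr)\le\exp(-2d^2k). \tag{2}$$
The symmetric bound holds when the conditional means are at most $q$.

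## 2. The estimator

Put
$$w=\frac\varepsilon4,\qquad \ell=\frac1{30}\sqrt{\frac\varepsilon\kappa},\qquad\text{so that}\qquad w=225\,\kappa\ell^2 .$$
Let $V$ consist of $\lceil20\ell/w\rceil$ equally spaced unit vectors. Every unit vector is within $w/(6\ell)$ of $V$.

For each $v\in V$, tile the plane by a grid of closed rectangles with width $w$ along $v$ and length $\ell$ along $v^\perp$. These are the *cells* with direction $v$.

A *step* is a pair $(X_{jt},X_{(j+1)t})$ of consecutive samples. It *advances* in the unit direction $e$ if
$$\langle X_{(j+1)t}-X_{jt},\,e\rangle>\sqrt t/4.$$
A cell is *visited* if an observed step starts in it. It is *blocked* in direction $e$ if at most one fifth of the observed steps that start in it advance in direction $e$. In particular, an unvisited cell is blocked in every direction.

> **Mark** a cell $C$ with direction $v$ if $C+2wv$ is blocked in direction $-v$, $C-2wv$ is blocked in direction $v$, and at least one of these two cells is visited.
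>
> **Output** the union $\hat B$ of all cells $C$ whose two neighbours $C\pm\ell v^\perp$ are both marked.

Only cells near a sample can be marked, so the procedure is finite.

## 3. Curves and paths near a barrier

**Lemma 1.** *Let $y\in B_i$ and $x\in\mathbb R^2$, with $d=|x-y|<R/2$.*

*(a) If $x\in B$, then $x\in B_i$ and*
$$|n(x)-n(y)|\le2\kappa d,\qquad|\langle x-y,n(y)\rangle|\le2\kappa d^2.$$
*Moreover, every point of the segment $[x,y]$ is within $\kappa d^2/2$ of $B$.*

*(b) If $\sigma\in\{\pm1\}$ and $\sigma\langle x-y,n(y)\rangle>2\kappa d^2$, then $x\notin B$ and $x$ is on side $\sigma$ of $B_i$.*

*Proof.* (a) Let $\phi:\mathbb R\to B_i$ be a periodic unit-speed parametrization with $\phi(0)=y$. Since $|\phi''|\le\kappa$,
$$|\phi(s)-y-s\phi'(0)|\le\kappa s^2/2. \tag{3}$$
Take $r$ with $d<r<R/2$. By (3), $|\phi(\pm2r)-y|\ge2r-2\kappa r^2>r$.

The part of $B$ in the open disc of radius $r$ about $y$ is connected, contains $y$, and avoids $\phi(\pm2r)$. It therefore lies in $\phi((-2r,2r))$. Letting $r\downarrow d$ gives $x=\phi(s)$ with $|s|\le2d$.

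The normal turns at rate at most $\kappa$, which gives the first bound. The second follows from (3). Finally, linear interpolation of $\phi$ between $0$ and $s$ has error at most $\kappa s^2/8\le\kappa d^2/2$.

(b) Every point $x'\ne y$ of the segment $[y,x]$ satisfies $\sigma\langle x'-y,n(y)\rangle>2\kappa|x'-y|^2$. By (a), no such point is in $B$. The segment leaves $y$ transversally into side $\sigma$, so it stays on that side. ∎

Take $y\in B_0$ in (b). Then $D$ contains $\{x:\langle x-y,n(y)\rangle>2|x-y|^2/R\}$, so
$$D\text{ contains an open disc of radius }R/4. \tag{4}$$

Doob's inequality gives $\mathbb P(\sup_{s\le S}|W_s|>r)\le2S/r^2$. Hence, if $\operatorname{dist}(X_0,B)>r$, then with probability at least $1-2S/r^2$,
$$X_s=X_0+W_s\quad\text{and}\quad|X_s-X_0|\le r\qquad(s\le S). \tag{5}$$
Near a barrier, the following substitute holds.

**Lemma 2.** *Let $y\in B_i$, $0<r\le R/150$ and $S>0$. Start from a state with $|X_0-y|\le r$, and put*
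$$u=\sigma_i(0)n(y),\qquad h(x)=\langle x-y,u\rangle,\qquad L=L^i,\qquad\gamma=50\kappa r^2 .$$
*With probability at least $1-2S/r^2-3r/R$, the following hold for all $s\le S$:*

*(i) $h(X_s)\ge-\gamma$, and $h(X_s)\le\gamma$ if $X_s\in B$;*

*(ii) $|X_s-X_0-W_s-L_su|\le\gamma$;*

*(iii) $|X_s-X_0|\le3r$.*

*Proof.* With at least the stated probability, $|W|\le r$ on $[0,S]$ and $\sigma_i$ is constant on $[0,3r]$. Work on this event. Let $\zeta$ be the first time $s$ at which $|X_s-y|=5r$, or $L_s=3r$, or $s=S$.

On $[0,\zeta]$, the path stays on side $\sigma_i(0)$ of $B_i$. By Lemma 1, it meets no other barrier and satisfies (i). Also by Lemma 1, the direction of reflection is within $10\kappa r$ of $u$. This gives (ii) on $[0,\zeta]$, since $10\kappa r\cdot3r\le\gamma$.

If $s\le\zeta$ and $X_s\in B_i$, then (i) and (ii) give
$$L_s\le h(X_s)-h(X_0)-\langle W_s,u\rangle+\gamma\le r+3\gamma\le2r .$$
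As $L$ grows only at such times, $L\le2r$ on all of $[0,\zeta]$. There we get $|X_s-X_0|\le|W_s|+L_s\le3r$, and so $|X_s-y|\le4r$. Hence $\zeta=S$. ∎

## 4. The probability that a step advances

The hypotheses of Theorem 1 and the estimator are invariant under Brownian scaling. **In Sections 4–6 we therefore take $t=1$.** Then
$$R\ge10^5,\qquad\varepsilon\le\kappa\le10^{-5},\qquad\ell\le\tfrac1{30},\qquad w\le10^{-4}\ell .$$
We use (5) with $(S,r)=(1,9)$, and Lemma 2 with $(S,r)=(1,10)$. Each fails with probability at most $0.03$, and $\gamma\le0.05$.

For $x\in D\setminus B$ and a unit vector $e$, let
$$q(x,e)=\mathbb P_x\bigl(\langle X_1-x,e\rangle>\tfrac14\bigr).$$

**Lemma 3.** *(a) Let $K\subset D\setminus B$ be compact and connected, with diameter at most $1$. For every unit vector $v$, there is $e\in\{v,-v\}$ such that $q(\cdot,e)\ge0.3$ on $K$.*

*(b) Let $y\in B_i$, and let $x\in D\setminus B$ be on side $\sigma$ of $B_i$. If $|x-y|\le0.1$ and $|e+\sigma n(y)|\le1/300$, then $q(x,e)\le0.1$.*

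*Proof.* (a) Suppose first that $\operatorname{dist}(K,B)\le9$. Choose a barrier point $y\in B_i$ within $10$ of all of $K$. The set $K$ lies on one side of $B_i$, so the vector $u$ of Lemma 2 is the same for all starting points $x\in K$.

Choose $e\in\{v,-v\}$ with $\langle u,e\rangle\ge0$. By Lemma 2(ii), with probability at least $0.97$,
$$\langle X_1-x,e\rangle\ge\langle W_1,e\rangle-0.05 .$$
If $\operatorname{dist}(K,B)>9$, the same holds with $e=v$, by (5). In both cases,
$$q(x,e)\ge\mathbb P(\langle W_1,e\rangle>0.3)-0.03\ge0.38-0.03>0.3.$$

(b) By Lemma 2(i) and (iii), with probability at least $0.97$,
$$\langle X_1-x,e\rangle\le h(x)-h(X_1)+\frac{|X_1-x|}{300}\le0.1+0.05+0.1=\tfrac14 .\qquad∎$$

## 5. The counts are accurate

**Lemma 4.** *Let $\theta=\lfloor t_{\rm mix}\rfloor+1$. Then $\theta\le2t_{\rm mix}$. If $C\subset D$ is measurable and $b$ is an integer with $b\,\pi(C)\ge4$, then from every state $z$,*
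$$\mathbb P_z(X_{k\theta}\in C\text{ for some integer }0\le k<b)\ge\tfrac12 .$$

*Proof.* By the Markov property, (1) holds at every time $s>t_{\rm mix}$. However, it fails at $s=1$. Indeed, $|X_1-X_0|\le30$ with probability at least $0.97$ from every state, and by (4) there are two starting points more than $60$ apart. So $t_{\rm mix}\ge1$, and $\theta\le2t_{\rm mix}$.

Let $Q$ be the transition operator of the state over time $\theta$. Since $\pi(B)=0$, we may view $\pi$ as a law on states. Let $f$ be a function of the state with $0\le f\le1$. Then $f1_{D\setminus B}$ depends only on the position, so (1) gives $Qf\ge\pi(f)-\frac14$. The same applies to $1-f$. Hence $Q$ at least halves the oscillation $\sup-\inf$ of any bounded function.

The expected number of visits, $g=\sum_{k<b}Q^k1_C$, therefore has oscillation at most $2$. Also $\sup g\ge\pi(g)=b\,\pi(C)\ge4$. Thus $\inf g\ge\frac12\sup g$. The Markov property at the first visit gives
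$$g(z)\le\mathbb P_z(\text{there is a visit})\cdot\sup g ,$$
which proves the claim. ∎

Let $\mathcal G$ be the event that the following hold for every cell $C\subset D\setminus B$, with direction $v$, and both $e\in\{v,-v\}$:

- $C$ is visited;
- if $q(\cdot,e)\ge0.3$ on $C$, then $C$ is not blocked in direction $e$;
- if $q(\cdot,e)\le0.1$ on $C$, then $C$ is blocked in direction $e$.

**Lemma 5.** $\mathbb P(\mathcal G)\ge1-\eta$.

*Proof.* Put $A=\operatorname{Area}(D)\sqrt{\kappa/\varepsilon^3}$. We have $\kappa\ge\varepsilon$, and $\operatorname{Area}(D)\ge1$ by (4). So $A\ge\operatorname{Area}(D)/\varepsilon\ge10^5$. The number of pairs $(C,e)$ is at most
$$2\cdot\frac{21\ell}{w}\cdot\frac{\operatorname{Area}(D)}{w\ell}=\frac{672\operatorname{Area}(D)}{\varepsilon^2}\le672A^2 .$$

Fix one pair, and let $b=\lceil4/\pi(C)\rceil\le5/(\pi_{\min}w\ell)$. Then
$$b\theta\le1200\,\frac{t_{\rm mix}}{\pi_{\min}}\sqrt{\frac\kappa{\varepsilon^3}},\qquad\text{so}\qquad M:=\Bigl\lfloor\frac T{b\theta}\Bigr\rfloor\ge600\ln\frac A\eta .$$
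Consider the first $M$ time blocks of length $b\theta$. By Lemma 4, each contains a step starting in $C$ with conditional probability at least $\frac12$. By (2), more than $M/4$ observed steps start in $C$, except with probability at most $\exp(-M/8)$.

Continue the process beyond time $T$. By Lemma 4, infinitely many steps start in $C$. Let $\xi_k$ indicate that the $k$th of them advances in direction $e$. Given the past up to the start of that step, $\xi_k$ has mean $q(x,e)$, where $x\in C$ is its starting point.

Suppose that $q(\cdot,e)\ge0.3$ on $C$, or that $q(\cdot,e)\le0.1$ on $C$. By (2), the average of $\xi_1,\dots,\xi_k$ is on the wrong side of the threshold $\frac15$ with probability at most $\exp(-k/50)$.

Summing over the possible numbers $k$ of observed steps, the pair $(C,e)$ violates $\mathcal G$ with probability at most
$$\exp(-M/8)+\sum_{k>M/4}\exp(-k/50)\le52\exp(-M/200)\le52(\eta/A)^3 .$$
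Since $52\cdot672<10^5\le A$, a union bound finishes the proof. ∎

## 6. Proof of Theorem 1

Assume that $\mathcal G$ occurs. The rest of the argument is deterministic.

**Every point of $B$ is output.** Let $y\in B_i$. Choose $v\in V$ with $|v-n(y)|\le w/(6\ell)$, and a cell $C\ni y$ with direction $v$. Let $C'$ be either of $C\pm\ell v^\perp$. We must show that $C'$ is marked.

Let $\sigma\in\{\pm1\}$ and $x\in C'+2\sigma wv$. Then $|x-y|\le3\ell\le0.1$ and $\sigma\langle x-y,v\rangle\ge w$. Hence
$$\sigma\langle x-y,n(y)\rangle\ge w-3\ell\cdot\frac{w}{6\ell}=\frac w2>2\kappa(3\ell)^2 .$$
By Lemma 1(b), the cell $C'+2\sigma wv$ avoids $B$ and lies on side $\sigma$ of $B_i$.

If this cell lies in $D$, then Lemma 3(b) and $\mathcal G$ show that it is visited and blocked in direction $-\sigma v$. Otherwise it is disjoint from $D$, so it is unvisited and again blocked. For $\sigma=+1$ the first case holds, because side $+1$ of $B_i$ is contained in $D$. So $C'$ is marked, and $y\in\hat B$.

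**Every output point is within $\varepsilon$ of $B$.** For a cell $C$ with direction $v$, let $K(C)$ be the convex hull of the two cells $C\pm2wv$. It is an $\ell\times5w$ rectangle.

We claim that $K(C)$ meets $B$ whenever $C$ is marked. If not, then $K(C)\subset D\setminus B$, since $K(C)$ is connected and contains a sample. By Lemma 3(a) and $\mathcal G$, there is $e\in\{v,-v\}$ such that neither of $C\pm2wv$ is blocked in direction $e$. This contradicts the marking rule.

Now let $C$ be an output cell and $p\in C$. By the claim, there are points
$$y_\pm\in B\cap K(C\pm\ell v^\perp),$$
and $|y_+-y_-|\le4\ell$. The segment $[y_-,y_+]$ contains a point $p'$ with the same $v^\perp$-coordinate as $p$, and $|p-p'|\le3w$. By Lemma 1(a), $\operatorname{dist}(p',B)\le8\kappa\ell^2\le w$. Therefore $\operatorname{dist}(p,B)\le4w=\varepsilon$.

Together with Lemma 5, this proves Theorem 1. ∎

## Appendix. The two high-frequency theorems

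This appendix reproves Theorems 2.5 and 2.7 of [1]. Nothing above depends on it.

### A. Partial recovery

**Theorem 2** ([1, Theorem 2.5]). *For every $\eta\in(0,1)$ there are $c_1,c_2,c_3>0$, depending only on $\eta$, with the following property. Suppose that $t\le c_1T$ and $t\ln^4(T/t)\le c_2R^2$. Then an explicit set $\hat{\mathcal X}$, computed from the samples, satisfies the following from every initial state.*

1. *With probability at least $1-\eta$, all of $\hat{\mathcal X}$ is within $c_3\sqrt t\ln(T/t)$ of $B$.*
2. *Let $\tau$ be any stopping time with $X_\tau\in B$. With probability at least $1-\eta$, either $\tau>T$ or $X_\tau$ is within $c_3\sqrt t\ln(T/t)$ of $\hat{\mathcal X}$.*

The proof follows the plan of [1, Section 5], but centres the tests at the samples.

*Proof.* Scale to $t=1$. Put $\Lambda=\ln T\ge1$ and $\delta=\eta/6$. Choose $a\ge5$ so that a standard normal variable exceeds $a-3$ in absolute value with probability at most $\delta$. For any unit vector $v$, let
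$$p=\mathbb P\Bigl(\langle W_1,v\rangle<-2a,\ \sup_{s\le1}|W_s|\le3a\Bigr)>0,\qquad J=\lceil2\Lambda/p\rceil .$$
Let $S=C_1\Lambda^2$, $S'=C_2\Lambda^2$ and $r=C_3\Lambda$. The constants $C_1,C_2,C_3$ are taken large, in this order, depending only on $\eta$. Then $c_1,c_2$ are taken small. In particular, we may assume that $T$ is large and that
$$S'\le T,\qquad3a\le r\le R/150,\qquad\gamma=50\kappa r^2\le\tfrac14,\qquad2S'/r^2+3r/R\le\delta .$$

**Estimator.** Take $\lceil20r\rceil$ equally spaced directions $v$. For each sample $X_j$ and each $v$, put
$$H=\{x:|x-X_j|\le6r,\ \langle x-X_j,v\rangle\le a\},\qquad H^-=\{x:\langle x-X_j,v\rangle<-a\}.$$
Output $X_j$ if, for some $v$, at least $J$ observed steps from time $j$ onward start in $H$, and none of the first $J$ of them ends in $H^-$.

**No false positives.** Suppose that $\operatorname{dist}(X_j,B)>7r$. Each step starting in $H$ then ends in $H^-$ with conditional probability at least $p$. So a given pair $(j,v)$ produces such an output with probability at most $(1-p)^J\le T^{-2}$. There are $O(T\ln T)$ pairs. This proves statement 1, with $c_3=7C_3$.

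**A consequence of Lemma 2.** In the setting of that lemma, put
$$\beta_s=\langle W_s,u\rangle,\qquad U_s=\sup_{s'\le s}\bigl(-h(X_0)-\beta_{s'}\bigr)^+,\qquad Y_s=h(X_0)+\beta_s+U_s .$$
By Skorokhod's formula, $Y$ is a reflected Brownian motion on $[0,\infty)$, so it has the law of $|Y_0+\beta|$.

Parts (i) and (ii) give $L_s\ge-h(X_0)-\beta_s-2\gamma$ at all times considered. They also give $L_s\le-h(X_0)-\beta_s+2\gamma$ when $X_s\in B$. As $L$ is nondecreasing and grows only at such times, $|L_s-U_s|\le2\gamma$. Hence, on the event of Lemma 2,
$$|h(X_s)-Y_s|\le3\gamma. \tag{6}$$

**Late contacts are unlikely.** Restart the process at time $T-S'$, and apply (5) or Lemma 2 with horizon $S'$. Discard the exceptional event, of probability at most $\delta$. Under (5), the path does not touch $B$. Under Lemma 2, a contact during $[T-S,T]$ forces $Y_s\le4\gamma\le1$ for some $s\in[S'-S,S']$.

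For the process $|Y_0+\beta|$, this requires
$$|Y_0+\beta_{S'-S}|\le1+\sup_{s\le S}|\beta_{S'-S+s}-\beta_{S'-S}| .$$
The two sides are independent, and the right side has mean at most $1+2\sqrt S$. Bounding the Gaussian density shows that the probability is at most $(1+2\sqrt S)/\sqrt{S'-S}$. This is at most $\delta$ for large $C_2$. Thus $\mathbb P(T-S<\tau\le T)\le2\delta$.

**Earlier contacts are found.** Condition on the past at $\tau$, with $\tau\le T-S$. Apply Lemma 2 from time $\tau$ with $y=X_\tau$, so that $Y_0=0$. Let $j=\lceil\tau\rceil$, and choose one of the directions with $|v-u|\le1/(6r)$.

Except with probability $2\delta$, Lemma 2 applies and $Y_{j-\tau}\le a-3$. By (iii) and (6), every integer $k\in[\tau,\tau+S]$ then satisfies
$$|X_k-X_j|\le6r,\qquad\bigl|\langle X_k-X_j,v\rangle-(Y_{k-\tau}-Y_{j-\tau})\bigr|\le3 .$$
So $X_k\notin H^-$, and $X_k\in H$ whenever $Y_{k-\tau}\le2$. It remains to find $J$ integers $k\in[\tau,\tau+S-1]$ with $Y_{k-\tau}\le2$.

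For integers $l\ge0$, let $\nu_l$ be the time at which $\beta$ first hits $-l$. Call $l$ *slow* if $|\beta+l|<1$ throughout $[\nu_l,\nu_l+1]$. By the strong Markov property, the levels are slow independently, with a fixed probability $p'>0$. For slow $l$, this interval lies in $[\nu_l,\nu_{l+1})$, contains a time of the form $k-\tau$, and has $Y\le2$ throughout.

Let $N=\lceil2J/p'\rceil$. By the law of large numbers, at least $J$ of the levels $0,\dots,N-1$ are slow, except with probability $\delta$. Also, $\nu_N$ has the law of $N^2\nu_1$. So for large $C_1$ we have $\nu_N\le S-1$, except with probability $\delta$.

Then $X_j$ is output, and $|X_j-X_\tau|\le3r$. The failure probabilities total at most $6\delta=\eta$. ∎

### B. Covering the outer boundary

In this part, $\pi$ denotes the usual number, and $|D|=\operatorname{Area}(D)$.

**Theorem 3.** *Let $m=0$ and $\mathcal X_T=B_0\cap\{X_s:s\le T\}$. From every starting point,*
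$$\mathbb P\Bigl(d_H(\mathcal X_T,B_0)\le\exp\bigl(-\sqrt{T/(4|D|)}\,\bigr)\Bigr)\longrightarrow1\qquad(T\to\infty).$$

This implies [1, Theorem 2.7], with $c=1/4$ for every $\eta$. As in [1], we bound the time needed to hit a short arc. An explicit test function replaces the narrow-escape asymptotics of [10] used there.

*Proof.* We use two classical facts about smooth Jordan domains. First, a Riemann map extends to a smooth diffeomorphism $f$ from $D$ onto the closed unit disc (Kellogg–Warschawski; see [11, Chapter 3]). Second, a Neumann problem with smooth data has a smooth solution when the integral of the prescribed Laplacian equals that of the prescribed outward derivative.

Since $\int_{B_0}|f'|=2\pi$, there is therefore a smooth $\psi$ on $D$ with $\Delta\psi=\pi/|D|$ and outward derivative $|f'|/2$.

Cut the unit circle into $N$ equal closed arcs. For one such arc $I$, let $g(z)$ be the average of $\ln|z-\omega|$ over $\omega\in I$. On the closed disc,
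$$-\ln N-O(1)\le g\le\ln2 .$$
For the lower bound, use $|z-\omega|\ge|\omega-\omega_0|/2$, where $\omega_0$ is a point of $I$ nearest to $z$.

The function $g$ is harmonic off $I$. On the rest of the circle its outward derivative is $\frac12$, because $\operatorname{Re}\frac z{z-\omega}=\frac12$ for distinct $z,\omega$ of modulus $1$.

Thus, off $f^{-1}(I)$, the function $F=\psi-g\circ f$ has Laplacian $\pi/|D|$ and zero normal derivative. Let $\tau_I$ be the hitting time of $f^{-1}(I)$. By Itô's formula, $F(X_s)-\pi s/(2|D|)$ is a local martingale before $\tau_I$. Localization and optional stopping give, for large $N$ and uniformly in $x$ and $I$,
$$\mathbb E_x\tau_I\le\frac{2|D|}\pi(\sup F-\inf F)\le\frac{2|D|}{\pi}\bigl(\ln N+O_D(1)\bigr)\le|D|\ln N .$$

Take $N=\lfloor\exp\sqrt{T/(3|D|)}\rfloor$. Markov's inequality, applied on successive time intervals of length $\mathrm e|D|\ln N$, gives $\mathbb P(\tau_I>T)\le\mathrm eN^{-3/\mathrm e}$. Since $3>\mathrm e$, all $N$ arcs are hit with probability tending to $1$. On that event, $d_H(\mathcal X_T,B_0)=O_D(1/N)$, which is below the stated bound for large $T$. ∎
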